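\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\CGr}{CGr}
\DeclareMathOperator{\OGr}{OGr}
\DeclareMathOperator{\LG}{LG}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pf}{Pf}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
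\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{thm}

\title[Mukai models in positive characteristic]
{Mukai models of prime Fano threefolds in positive characteristic: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kanemitsu and Tanaka that Mukai's
description of prime Fano threefolds of genus $\geq 6$ holds in positive
characteristic.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fano threefolds of characteristic zero were classified through the work of
Iskovskih, Shokurov and Mori--Mukai; see \cite{IP99}. The members of the list
whose equations are hardest to find belong to the following class.

\begin{dfn}
A smooth projective threefold $X$ over an algebraically closed field is a
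\emph{prime Fano threefold of genus $g$} if $-K_X$ is ample,
$\Pic X=\Z K_X$, and $(-K_X)^3=2g-2$.
\end{dfn}

Mukai \cite{Muk89} found models of these threefolds inside homogeneous
varieties, and Bayer--Kuznetsov--Macr\`i \cite{BKM} gave a complete proof of
his description in characteristic zero. In positive characteristic, Tanaka
\cite{FanoII} showed that $g\leq 12$ and $g\neq 11$. The models were then
obtained by Kawakami--Tanaka \cite{KwT} for $g=6$, and by Kanemitsu--Tanaka for
$g=8$ \cite{KT8} and for $g\in\{7,9,10,12\}$ \cite{KT}. The purpose of this
article is to give a short proof of all six cases.

\begin{thm}[{\cite[Theorem 1.2]{KT}}]\label{main}
For a prime Fano threefold $X$ of genus $g\geq6$ over an algebraically closed
field $k$ of characteristic $p>0$, we have the following.
\begin{enumerate}
\item For $g=6$, the threefold $X$ is a complete intersection of three
hyperplanes and a quadric in the cone $\CGr(5,2)\subset\P^{10}$ over
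$\Gr(5,2)\subset\P^9$ \textup{(Theorem \ref{t6})}.
\item For $g\in\{7,8,9,10\}$, we have $X\simeq\Sigma_g\cap L$, where $L$ is a
linear subvariety of dimension $g+1$ in the ambient space of $\Sigma_g$
\textup{(Theorems \ref{t89}, \ref{t10} and \ref{t7})}.
\item For $g=12$, we have $X\simeq\Sigma_{12}(\nu)$ for a non-degenerate net of
alternating forms $\nu\colon\wedge^2W_7\to N_3$ \textup{(Theorem \ref{t12})}.
\end{enumerate}
\end{thm}

\begin{dfn}
The \emph{Mukai varieties} of genus $7,8,9,10$ are listed below. Each is
embedded by all the sections of the ample generator $\cO(1)$ of its Picard
group.
\begin{itemize}
\item $\Sigma_7\subset\P^{15}$ is one of the two components of the orthogonal
Grassmannian $\OGr(10,5)$.
\item $\Sigma_8\subset\P^{14}$ is the Grassmannian $\Gr(6,2)$.
\item $\Sigma_9\subset\P^{13}$ is the Lagrangian Grassmannian $\LG(6,3)$.
\item $\Sigma_{10}\subset\P^{13}$ is $G_2/P$, for the reduced maximal parabolic
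subgroup $P$ attached to the long simple root.
\end{itemize}
\end{dfn}

\begin{dfn}
Let $\dim W_7=7$ and $\dim N_3=3$. A linear surjection
$\nu\colon\wedge^2W_7\to N_3$ is a \emph{non-degenerate net of alternating
forms} if all nonzero forms in $N_3^\vee\subset\wedge^2W_7^\vee$ have rank $6$.
We then write $\Sigma_{12}(\nu)\subset\Gr(W_7,4)$ for the zero scheme of the
induced map $\wedge^2\cU\to N_3\otimes\cO$, where $\cU$ is the universal
subbundle, of rank $3$.
\end{dfn}

Besides standard facts, the proof takes the following results as input.
\begin{itemize}
\item Tanaka's theorems on the anticanonical embedding, on the existence of
Mukai bundles, and on Brill--Noether generality (Theorems \ref{basic} and
\ref{bundle}).
\item The list of trivectors in dimension seven (Theorem \ref{CH}).
\item Mukai's theorem on curves of genus $7$ (Theorem \ref{curve}).
\end{itemize}
All of them are inputs of \cite{KT} as well, and we do not reprove them. We use
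no result of \cite{KT}, and we do not quote the cases $g=6$ and $g=8$.

\subsection{Overview of the proof for $g\in\{8,9,10,12\}$}

Write $g=rs$. A dual Mukai bundle $\cQ$ of rank $r$ gives a morphism
$\varphi\colon X\to G:=\Gr(V,r)$, where $V=H^0(X,\cQ)$. There are three steps.

(i) We compute $h^0(\wedge^{r-1}\cQ)$ by the base point free pencil trick on
the curve where $r-1$ sections of $\cQ$ become dependent. This produces the
tensors that define the Mukai variety in $G$.

(ii) Let $Y$ be the intersection of $G$ with the linear span of $\varphi(X)$.
At each point of $\varphi(X)$, the tangent space of $Y$ has codimension $g-2$
or $g-3$ in this span. Suppose that the codimension is $g-3$ everywhere. Then
the linear equations of the tangent spaces form a vector bundle $\cA$ on $X$,
and our main observation is that the Porteous formula forces
\[
c_1(\cA)=\Bigl(4-\frac{12}{g}\Bigr)K_X .
\]
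For $g\in\{8,9,10\}$ this is not an integral class. In these genera, therefore,
$\varphi$ is the anticanonical embedding and $X$ is an irreducible component of
$Y$. For $g=12$ the same formula shows that $\varphi$ is a closed immersion.

(iii) We compare degrees. For $g\leq10$ B\'ezout's inequality is enough. For
$g=12$ we first check by linear algebra that $\dim\Sigma_{12}(\nu)=3$.

\begin{rem}
The general plan is Mukai's, in the form given to it in \cite{BKM} and
\cite{KT}. The systematic use of Schubert divisors, both to bound tangent
spaces and to prove that tensors are non-degenerate, comes from \cite{BKM}; see
also \cite[Section 3]{Muk10}. Subsection \ref{ss Schubert} reproves what we
need of it. The use of Theorem \ref{CH} follows \cite{KT}, and the covering of
$\Sigma_{12}(\nu)$ by conics follows \cite[Appendix B]{BKM}.

The arguments in (i) and (ii) appear to be new. Step (i) replaces the analysis
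of stable sheaves on K3 surfaces over perfect $C_1$-fields in
\cite[Subsection 3.1]{KT}. Step (ii) replaces the classifications of varieties
of almost minimal degree and of del Pezzo varieties. It also removes the case
analysis of linear sections of $\Sigma_9$ and the explicit determination of the
linear spans of $\Sigma_9$ and $\Sigma_{10}$.
\end{rem}

\subsection{Overview of the proof for $g\in\{6,7\}$}

For $g=7$, the point is that the quadratic relation among the ten quadrics
through a curve section $C\subset\P^6$ extends to $X$. In \cite{KT} this is
deduced from the Euler number of $X$, which is found by means of the existence
of conics, a two-ray game, \'etale cohomology and Segre classes. We observe
that if the relation did not extend, there would be a cubic singular along $C$.
The tangent cones of this cubic would give a nonzero map
$\cO_C(-1)\to\cO_C(-4)$, which is impossible.

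For $g=6$, the quadrics through $X$ provide a rank two bundle directly, as in
\cite{DK}, and Subsection \ref{ss Schubert} applies to it.

\subsection{Obstacles in positive characteristic}

The proof in \cite{BKM} rests on hyperplane sections of Picard rank one, which
are not available here. We need only the equality $\Pic X=\Z K_X$ on the
threefold itself. Bertini's theorem for vector bundles is also unavailable. As
in \cite{KT8}, we pass to generic sections, and we use only that their
degeneracy curve is integral. No morphism below is assumed to be separable, and
no prime needs separate treatment.

\section{Preliminaries}

\subsection{Notation}

\begin{enumerate}
\item The ground field $k$ is algebraically closed of characteristic $p>0$.
Points are closed points, and intersections are scheme-theoretic.
\item $\Gr(V,r)$ parametrises the quotients, and $\Gr(r,V)$ the subspaces, of
dimension $r$ of $V$. We set $\P(V):=\Gr(V,1)$, so that $V$ is the space of
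linear forms on $\P(V)$.
\item For $Z\subset\P^N$, we denote its linear span by $\la Z\ra$, its conormal
sheaf by $\cN_Z^\vee$, and the space of forms of degree $m$ vanishing on it by
$I_m(Z)$.
\item A form is \emph{singular} at a point if it vanishes there together with
all its first partial derivatives.
\item $X$ is always a prime Fano threefold of genus $g\geq6$. We set $H:=-K_X$
and $\cO_X(1):=\cO_X(H)$.
\end{enumerate}

\subsection{Fano threefolds and Mukai bundles}

\begin{thm}[{\cite[Theorems 1.1, 1.2, 6.2 and Corollary 4.5]{FanoI}}]
\label{basic}
The system $|H|$ embeds $X$ in $\P^{g+1}$ as a projectively normal variety
which is an intersection of quadrics. For $m\geq0$ we have
$H^{>0}(\cO_X(m))=0$ and
\[
h^0(\cO_X(m))=\tfrac{g-1}{6}\,m(m+1)(2m+1)+2m+1 .
\]
\end{thm}

\begin{thm}[{\cite[Theorems 1.2 and 1.3]{Tan}}]\label{bundle}
\leavevmode
\begin{enumerate}
\item If $g=rs\geq8$ with $r,s\geq2$, then $X$ carries a globally generated
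vector bundle $\cQ$ of rank $r$ such that
\[
\det\cQ\simeq\cO_X(1),\quad h^0(\cQ)=r+s,\quad H^{>0}(\cQ)=0,\quad
H^\bullet(\cQ^\vee)=0 .
\]
\item If a smooth curve $C$ is the intersection of two smooth members of $|H|$,
then $h^0(A)h^1(A)\leq g$ for all divisors $A$ on $C$.
\end{enumerate}
\end{thm}

For $g\in\{8,9,10,12\}$, the \emph{dual Mukai bundle} will mean a bundle $\cQ$
as in (1), for the factorisation
\[
(g,r,s)=(8,2,4),\quad(9,3,3),\quad(10,5,2),\quad(12,3,4).
\]
Note that we take rank $5$ for $g=10$.

\subsection{Mukai varieties}

For $g=7,8,9,10$, the variety $\Sigma_g$ is smooth of dimension $n=10,8,6,5$
respectively. It has degree $2g-2$, and $h^0(\Sigma_g,\cO(1))=n+g-1$. These
numbers are the same as in characteristic zero \cite{Muk89}, because flag
varieties are defined over $\Z$ and satisfy Kempf vanishing. The varieties
$\Sigma_g$ and $\Gr(5,2)$ are arithmetically Cohen--Macaulay \cite{Ram}.

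\begin{rem}\label{degree}
Let $X\subset Z\subset\P^N$, where $Z$ is Cohen--Macaulay of pure dimension
three and $\deg Z=\deg X$. Then $Z=X$. Indeed, the equality of degrees makes
$Z$ irreducible and generically reduced, and $Z$ has no embedded components.
\end{rem}

\section{Genus-free results}

\subsection{Sections of $\wedge^{r-1}\cQ$}

\begin{prop}\label{h0}
For $g=9,10,12$, the dual Mukai bundle satisfies
$h^0(\wedge^{r-1}\cQ)=14,34,18$ respectively.
\end{prop}

\begin{proof}
Let $T$ be the affine space $H^0(\cQ)^{\oplus(r-1)}$, and consider the
tautological map $\cO^{r-1}\to\cQ$ on $X\times T$. Since $\cQ$ is globally
generated, the entries of this $r\times(r-1)$ matrix are, locally on $X$, part
of a system of linear coordinates on $T$. Hence its degeneracy scheme is
integral of codimension $2$, and the locus of corank $\geq2$ has codimension
$6$.

We now pass to the generic fibre over $T$. This extends the ground field to
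$\kappa:=k(T)$ and does not change the dimensions of cohomology groups. The
degeneracy scheme $Z\subset X_\kappa$ is empty or an integral curve. The corank
is one along $Z$, so $Z$ is locally defined by two equations and $\omega_Z$ is
invertible. As $\omega_X=\cO_X(-1)$, the Hilbert--Burch resolution and its dual
are
\begin{gather}
0\to\cO^{r-1}\to\cQ\to\cI_Z(1)\to0,\label{HB}\\
0\to\cO(-1)\to\cQ^\vee\to\cO^{r-1}\to\omega_Z\to0.\label{HBdual}
\end{gather}

Let $\cJ$ be the image of the middle map in \eqref{HBdual}. Since $\cQ^\vee$ is
acyclic, $H^i(\cJ)\simeq H^{i+1}(\cO(-1))$. This group is zero for $i\leq1$ and
one-dimensional for $i=2$. Thus $H^0(\omega_Z)=\kappa^{r-1}$ and
$h^1(\omega_Z)=1$. In particular $Z\neq\emptyset$ and $\chi(\cO_Z)=2-r$. By
\eqref{HB}, we have $h^0(\cI_Z(1))=s+1$ and $H^{>0}(\cI_Z(1))=0$. So
$H^0(\cO(1))\to H^0(\cO_Z(1))$ is surjective and $\chi(\cO_Z(1))=g+1-s$.
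Riemann--Roch now gives the following values.
\[
\begin{array}{c|ccc}
g&9&10&12\\\hline
\deg\omega_Z&2&6&2\\
\deg\cO_Z(1)&8&12&10\\
h^0(\omega_Z(1))&9&15&11
\end{array}
\]

We claim that $H^0(\omega_Z)\otimes H^0(\cO_Z(1))\to H^0(\omega_Z(1))$ is
surjective. Let $\cM$ be the kernel of the surjection
$H^0(\omega_Z)\otimes\cO_Z\to\omega_Z$, so that $H^0(\cM)=0$. Two general
sections generate $\omega_Z$, and they give an exact sequence
\[
0\to\omega_Z^{-1}\to\cM\to\cO_Z^{r-3}\to0 .
\]
If the claim fails, then $H^1(\cM(1))\neq0$, and duality gives a nonzero map
$\cM\to\omega_Z(-1)$. By the table,
$\deg\omega_Z(-1)\leq\deg\omega_Z^{-1}<0$. Hence the restriction
$\omega_Z^{-1}\to\omega_Z(-1)$ is nonzero, and therefore an isomorphism. Then
$g=10$ and the sequence splits, so $\cO_Z^2\subset\cM$. This contradicts
$H^0(\cM)=0$ and proves the claim.

It follows that $H^0(\cO(1))^{r-1}\to H^0(\omega_Z(1))$ is surjective. As
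$\wedge^{r-1}\cQ\simeq\cQ^\vee(1)$, the sequence \eqref{HBdual} yields
\[
h^0(\wedge^{r-1}\cQ)=1+h^0(\cJ(1))=1+(r-1)(g+2)-h^0(\omega_Z(1)),
\]
which equals $14$, $34$ and $18$ in the three cases.
\end{proof}

\subsection{Schubert avoidance}\label{ss Schubert}

\begin{nota}\label{nota}
Let $\cQ$ be a globally generated bundle of rank $r\geq2$ on $X$ with
$\det\cQ\simeq\cO_X(1)$ and $H^0(\cQ^\vee)=0$. Assume that $V:=H^0(\cQ)$ has
dimension $r+s$ with $s\geq2$. We have natural maps
\[
\varphi\colon X\to G:=\Gr(V,r)\subset\P(\wedge^rV),\qquad
\lambda\colon\wedge^rV\to H^0(\cO_X(1)),
\]
and $\varphi$ is finite because $\varphi^*\cO(1)$ is ample. Set
\[
B:=\Im\lambda,\qquad b:=\dim B,\qquad Y:=G\cap\P(B).
\]
Thus $\P(B)=\la\varphi(X)\ra$. For $y\in Y$, let $V_y\subset V$ be the kernel
of the corresponding quotient, and set
\[
A_y:=\lambda(\wedge^2V_y\wedge\wedge^{r-2}V)\subset B .
\]
The linear forms vanishing on the embedded tangent space of $G$ at $y$ are the
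elements of $\wedge^2V_y\wedge\wedge^{r-2}V$. Hence $A_y$ is the space of
linear forms on $\P(B)$ vanishing on the embedded tangent space of $Y$, and
\begin{equation}\label{tangent}
\dim T_{Y,y}=b-1-\dim A_y .
\end{equation}
Finally, let $D_y\subset\Gr(r,V)$ be the Schubert variety of subspaces $U$ with
$\dim(U\cap V_y)\geq2$. It has dimension $rs-4$.
\end{nota}

\begin{lem}[{cf.\ \cite[Section 3]{BKM}, \cite[Section 3]{KT}}]\label{avoid}
In Notation \ref{nota}, the following hold.
\begin{enumerate}
\item $\Ker\lambda$ contains no nonzero decomposable vector.
\item The rule $U\mapsto\lambda(\wedge^rU)$ defines a finite morphism
$\pi\colon\Gr(r,V)\to\P(B^\vee)$, which maps $D_y$ into $\P(A_y^\vee)$.
\item $rs+1\leq b\leq g+2$, and $\dim A_y\geq rs-3$ for all $y\in Y$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\cE$ be a globally generated torsion free sheaf of rank $e>0$ on $X$.
Choose an injection $\cO_X^e\to\cE$. Its determinant shows that $c_1(\cE)=mH$
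with $m\geq0$. If $m=0$, the injection is an isomorphism in codimension one, so
$\cO_X^e\subset\cE\subset\cE^{\vee\vee}=\cO_X^e$. Thus $m\geq1$ unless $\cE$ is
trivial.

Suppose that $\lambda(\wedge^rU)=0$ for some $U\in\Gr(r,V)$. Then $U$ generates
a subsheaf $\cE_1\subset\cQ$ of rank less than $r$. Let $\cE_2$ be $\cQ/\cE_1$
modulo torsion. The sheaf $\cE_1$ is not trivial because $h^0(\cE_1)\geq r$,
and $\cE_2$ is not trivial because $H^0(\cQ^\vee)=0$. So
$c_1(\cE_1)+c_1(\cE_2)=mH$ with $m\geq2$. But $H-c_1(\cE_1)-c_1(\cE_2)$ is the
first Chern class of a torsion sheaf, hence effective or zero. This
contradiction proves (1).

By (1), $\pi$ is a morphism. It is finite because $\pi^*\cO(1)$ is the
Pl\"ucker bundle. The inclusion $\pi(D_y)\subset\P(A_y^\vee)$ holds by the
definition of $A_y$. This proves (2), and (3) follows by comparing dimensions.
\end{proof}

\begin{cor}\label{tensors}
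Let $\cQ$ be the dual Mukai bundle for $g=9,10,12$, and set
\[
\Lambda:=\Ker\bigl(\wedge^{r-1}V\to H^0(\wedge^{r-1}\cQ)\bigr).
\]
Then $\dim\Lambda\geq1,1,3$ respectively, and the subspace
$\Lambda\wedge V\subset\wedge^rV$ contains no nonzero decomposable vector. For
$g\in\{9,12\}$, all nonzero elements of $\Lambda\subset\wedge^2V$ have rank
$6$.
\end{cor}

\begin{proof}
We have $\dim\wedge^{r-1}V=15,35,21$, so the first assertion follows from
Proposition \ref{h0}. The second holds because
$\Lambda\wedge V\subset\Ker\lambda$. A bivector of rank $2$ or $4$ has the form
$e_1\wedge e_2$ or $e_1\wedge e_2+e_3\wedge e_4$ in some basis, and its product
with $e_3$ is nonzero and decomposable. As $\dim V\leq7$, this proves the last
assertion.
\end{proof}

\subsection{Embedding into Grassmannians}

In this subsection $g\in\{8,9,10,12\}$, and Notation \ref{nota} is applied to
the dual Mukai bundle.

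\begin{prop}\label{key}
Assume that $\dim A_{\varphi(x)}=g-3$ for all $x\in X$, so that these spaces
form a subbundle $\cA\subset B\otimes\cO_X$. Then $g=12$ and $c_1(\cA)=-3H$.
\end{prop}

\begin{proof}
Let $\cU$ be the universal subbundle on $\Gr(r,V)$, and write $\sigma_\mu$ for
the Schubert classes, so that $c(\cU)^{-1}=1+\sigma_1+\sigma_2+\cdots$. Let
$D\subset X\times\Gr(r,V)$ be the locus where $\cU\to\cQ$ has corank $\geq2$.
It is a locally trivial bundle over $X$ with fibres $D_{\varphi(x)}$, hence a
variety of codimension $4$. Modulo classes of codimension $\geq2$ on $X$, we
have $c_i:=c_i(\cQ-\cU)\equiv\sigma_i+H\sigma_{i-1}$. The formulas of Porteous
and Giambelli \cite[Theorem 14.4 and Section 14.7]{Ful} give
\begin{equation}\label{Porteous}
\begin{aligned}
[D]=c_2^2-c_1c_3
&\equiv(\sigma_2^2-\sigma_1\sigma_3)+H(\sigma_1\sigma_2-\sigma_3)\\
&=\sigma_{2,2}+H\sigma_{2,1}.
\end{aligned}
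\end{equation}

By Lemma \ref{avoid}(2), $\pi$ induces a finite morphism $D\to\P_X(\cA^\vee)$
over $X$, under which $\cO(1)$ pulls back to $\sigma_1$. Both varieties have
relative dimension $g-4$ over $X$, so this morphism is surjective, say of
degree $d$. Therefore the classes $\sigma_1^{g-4}[D]$ and $\sigma_1^{g-3}[D]$
push forward to $d[X]$ and $-d\,c_1(\cA)$ on $X$. Comparing with
\eqref{Porteous}, we find
\[
d=\deg\sigma_{2,2},\qquad -d\,c_1(\cA)=(\deg\sigma_{2,1})H .
\]
The Pl\"ucker degree $\deg\sigma_\mu$ is the number of standard tableaux on the
complement of $\mu$ in the $r\times s$ rectangle. The hook length formula gives
the following values.
\[
\begin{array}{c|cccc}
g&8&9&10&12\\\hline
\deg\sigma_{2,1}&5&16&14&168\\
\deg\sigma_{2,2}&2&6&5&56
\end{array}
\]
In each column the ratio is $4-12/g$. It must be an integer, because
$\Pic X=\Z H$. Hence $g=12$ and $c_1(\cA)=-3H$.
\end{proof}

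\begin{prop}\label{embed}
The morphism $\varphi$ is a closed immersion. If $g\leq10$, then $b=g+2$ and
$\varphi(X)$ is an irreducible component of $Y$.
\end{prop}

\begin{proof}
Set $X':=\varphi(X)$. Since $X'\subset Y$ is a threefold, \eqref{tangent} and
Lemma \ref{avoid}(3) give
\[
g-3\leq\dim A_y\leq b-4\leq g-2\qquad\text{for all }y\in X'.
\]
If $b=g+2$, then $\varphi$ is the anticanonical embedding.

Let $g\leq10$. By Proposition \ref{key}, some $y\in X'$ has $\dim A_y=g-2$.
Then $b=g+2$ and $\dim T_{Y,y}=3$, so $X'$ is a component of $Y$.

The only case left is $g=12$ and $b=13$. Here $\dim A_y=9$ and
$\dim T_{Y,y}=3$ for all $y\in X'$. So $X'\subset\P^{12}$ is smooth, it has the
same tangent spaces as $Y$, and $\cA=\varphi^*(\cN^\vee_{X'}(1))$. By
adjunction, $c_1(\cA)=-\varphi^*K_{X'}-4H$. Proposition \ref{key} then gives
$\varphi^*K_{X'}=-H$. Consequently the canonical divisor of a smooth curve
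section of $X'$ has degree $\deg X'$, and this number is even. It also divides
$22$, and it is at least $10$ because $X'$ spans $\P^{12}$. Thus $\deg X'=22$.
The finite morphism $X\to X'$ is then birational, and it is an isomorphism
because $X'$ is smooth.
\end{proof}

For $g\geq8$ we identify $X$ with $\varphi(X)$ from now on.

\begin{prop}\label{criterion}
Let $g\in\{8,9,10\}$. Assume that there is a morphism $f\colon\Sigma_g\to G$
with $f^*\cO(1)\simeq\cO(1)$ whose image contains $X$. Then
$X\simeq\Sigma_g\cap L$ for a linear subvariety $L$ of dimension $g+1$.
\end{prop}

\begin{proof}
Set $n:=\dim\Sigma_g$, $\Sigma':=f(\Sigma_g)$ and $L:=\la X\ra=\P^{g+1}$. The
morphism $f$ is finite, so $\dim\Sigma'=n$. By Proposition \ref{embed}, $X$ is
a component of $\Sigma'\cap L\subset Y$. Hence $L$ has codimension at least
$n-3$ in $\la\Sigma'\ra$, that is,
\[
\dim\la\Sigma'\ra\geq n+g-2=h^0(\Sigma_g,\cO(1))-1 .
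\]
So equality holds, $f$ is the embedding by the complete linear system, and $L$
has codimension exactly $n-3$.

By B\'ezout's inequality \cite[Example 8.4.2]{Ful}, the degrees of the
irreducible components of $\Sigma_g\cap L$, whatever their dimensions, add up
to at most $\deg\Sigma_g=\deg X$. So $X$ is the only component. Thus
$\Sigma_g\cap L$ is a three-dimensional complete intersection in $\Sigma_g$,
and Remark \ref{degree} applies.
\end{proof}

\section{Genus 8 and genus 9}

\begin{thm}\label{t89}
If $g\in\{8,9\}$, then $X\simeq\Sigma_g\cap\P^{g+1}$.
\end{thm}

\begin{proof}
For $g=8$ we have $G=\Sigma_8$. For $g=9$, Corollary \ref{tensors} gives a
bivector $\alpha\in\Lambda$ of rank $6$, that is, a symplectic form on
$V^\vee$. Since $\alpha$ maps to zero in $H^0(\wedge^2\cQ)$, the threefold $X$
lies in the Lagrangian Grassmannian $\Sigma_9\subset\Gr(3,V^\vee)=G$ of
$\alpha$. In both cases Proposition \ref{criterion} applies.
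\end{proof}

\section{Genus 10}

\subsection{The $G_2$-homogeneous variety $\Sigma_{10}$}

Let $V$ have basis $e_1,\dots,e_7$, with dual basis $x_1,\dots,x_7$. We
abbreviate $x_i\wedge x_j\wedge x_l$ to $ijl$.

\begin{thm}[{\cite[Theorem 2.1]{CH}; see also \cite{Asc}}]\label{CH}
In a suitable basis, a nonzero alternating trilinear form on $V$ is either
\[
\tau_0:=123+456+147+257+367
\]
or one of
\begin{gather*}
123,\quad 123+145,\quad 123+456,\quad 162+243+135,\quad 123+456+147,\\
123+145+167,\quad 152+174+163+243,\quad 146+157+245+367.
\end{gather*}
The reduced identity component of the stabiliser of $\tau_0$ is the simple
group $G_2$, acting in its standard seven-dimensional representation.
\end{thm}

The diagonal matrices in $G_2$ form a maximal torus. It acts on $e_1,\dots,e_7$
with weights
$\varepsilon_1,\varepsilon_2,\varepsilon_3,-\varepsilon_1,-\varepsilon_2,
-\varepsilon_3,0$, where $\varepsilon_1+\varepsilon_2+\varepsilon_3=0$. The
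long roots are the $\varepsilon_i-\varepsilon_j$ with $i\neq j$. Choose a Borel
subgroup for which $\varepsilon_1-\varepsilon_2$ is the highest root. This root
is then the fundamental weight attached to the long simple root.

\begin{lem}\label{G2}
Let $Z\subset\Gr(2,V)$ be the scheme of planes $\Pi$ with
$\tau_0(\Pi,\Pi,V)=0$. As a set, $Z$ is the image of a morphism
$f\colon\Sigma_{10}\to\Gr(2,V)$ with $f^*\cO(1)\simeq\cO(1)$.
\end{lem}

\begin{proof}
The torus-fixed points of $Z$ are the planes $\la e_i,e_j\ra$ for which no
monomial of $\tau_0$ contains both $i$ and $j$. There are six of them, and the
weights of the vectors $e_i\wedge e_j$ are the six long roots. Only
$\Pi_0:=\la e_1,e_5\ra$ has dominant weight. Every irreducible component of $Z$
is $G_2$-stable, so it contains a Borel-fixed point, which must be $\Pi_0$.
Since $e_1\wedge e_5$ has weight $\varepsilon_1-\varepsilon_2$, the orbit map
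of $\Pi_0$ gives $f\colon G_2/P\to Z$ with $f^*\cO(1)\simeq\cO(1)$. Its image
has dimension $5$ and lies in every component of $Z$.

It is now enough to see that $\dim T_{Z,\Pi_0}=5$. This tangent space is the
kernel of
\[
(V/\Pi_0)^{\oplus2}\to V^\vee,\qquad
(u,v)\mapsto\tau_0(u,e_5,-)+\tau_0(e_1,v,-).
\]
The image is $\la x_2,x_3,x_4,x_6,x_7\ra$, so the kernel has dimension
$10-5=5$.
\end{proof}

\subsection{Linear section theorem for $g=10$}

\begin{thm}\label{t10}
If $g=10$, then $X\simeq\Sigma_{10}\cap\P^{11}$.
\end{thm}

\begin{proof}
Here $G=\Gr(V,5)$, which we identify with $\Gr(2,V)$ by $y\mapsto V_y$. Take
$0\neq\eta\in\Lambda\subset\wedge^4V$ (Corollary \ref{tensors}) and set
\[
\tau(u,v,w):=\eta\wedge u\wedge v\wedge w\in\wedge^7V\simeq k .
\]
No $\eta\wedge u$ is nonzero and decomposable. Equivalently, no form
$\tau(u,-,-)$ has rank $2$. In each of the last eight forms in Theorem
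\ref{CH}, some index $i$ occurs exactly once, and contraction with $e_i$ has
rank $2$. So we may assume that $\tau=\tau_0$.

For $x\in X$, the image of $\eta$ in $\wedge^4(V/V_x)$ is zero. Thus
$\eta\in V_x\wedge\wedge^3V$, and hence $\tau(V_x,V_x,V)=0$. We conclude by
Lemma \ref{G2} and Proposition \ref{criterion}.
\end{proof}

\section{Genus 12}

\subsection{The Mukai varieties $\Sigma_{12}$}

Let $\dim V=7$ and $W:=V^\vee$. Let $S\subset\wedge^2V$ be a three-dimensional
space of alternating forms on $W$ whose nonzero members have rank $6$. The dual
map $\nu\colon\wedge^2W\to S^\vee$ is a non-degenerate net. Call a subspace of
$W$ \emph{isotropic} if all the forms in $S$ vanish on it. The points of
\[
\Sigma_{12}(\nu)\subset\Gr(W,4)=\Gr(3,W)=\Gr(V,3)
\]
are the isotropic subspaces of dimension three.

\begin{lem}\label{dim3}
Assume that $S\wedge V\subset\wedge^3V$ contains no nonzero decomposable
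vector. Then $\Sigma_{12}(\nu)$ is Cohen--Macaulay of pure dimension $3$ and of
degree $22$.
\end{lem}

\begin{proof}
Each nonzero $\alpha\in S$ has a one-dimensional radical $R_\alpha\subset W$.
We record three facts.
\begin{enumerate}
\item[(a)] No nonzero $\alpha\in S$ vanishes on a five-dimensional subspace,
since $\alpha$ has rank $6$.
\item[(b)] Independent forms in $S$ have distinct radicals. Otherwise they span
a pencil of forms on a six-dimensional quotient of $W$, and a root of its
Pfaffian is a form of rank $\leq4$.
\item[(c)] An isotropic subspace $U$ of dimension $3$ contains some $R_\alpha$,
and there is no isotropic subspace $U$ of dimension $4$. Indeed, in both cases
$S$ maps linearly to $\operatorname{Hom}(U,(W/U)^\vee)$, in which the maps of
rank $\leq2$ have codimension two. So some $\alpha\neq0$ satisfies
$\dim(U\cap R_\alpha)\geq\dim U-2$.
\end{enumerate}

Let us show that $\dim\Sigma_{12}(\nu)\leq3$. By (c), it suffices to prove for
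each $\alpha\neq0$ that the set $C_\alpha$ of points $U\in\Sigma_{12}(\nu)$
containing $R_\alpha$ is a curve. By (b), the common orthogonal $W_5$ of
$R_\alpha$ for all the forms in $S$ has dimension five. Thus $C_\alpha$ is cut
out of the quadric $\Gr(2,W_5/R_\alpha)\subset\P^5$ by three linear forms,
which are independent by (a). So $C_\alpha$ is a conic or a plane.

Suppose that it is a plane. It then consists either of the $U\supset R_\alpha$
inside a fixed four-dimensional subspace, or of the $U\subset W_5$ containing a
fixed two-dimensional subspace $W_2$. In the first case the four-dimensional
subspace is isotropic, contrary to (c). In the second case $W_2$ and $W_5$ are
orthogonal for all the forms in $S$. Let $V_2=\la v_1,v_2\ra$ and $V_5$ be the
annihilators in $V$ of $W_5$ and $W_2$, so that $V_2\subset V_5$. Then
$S\subset\wedge^2V_5+V_2\wedge V$, and multiplication gives a map
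\[
S\otimes V_2\to\wedge^3V_5+v_1\wedge v_2\wedge V
\]
to a space of dimension $12$. This map is injective. Indeed, if
$\alpha_1\wedge v_1+\alpha_2\wedge v_2=0$, then
$\alpha_i\wedge v_1\wedge v_2=0$, so $\alpha_i$ vanishes on $W_5$ and is zero
by (a). The image therefore has dimension $6$. The cone of decomposable vectors
in $\wedge^3V_5$ has dimension $7$. As $6+7>12$, the two have a nonzero vector
in common, contrary to our assumption.

Now $\Sigma_{12}(\nu)$ has dimension $\leq3$, and it is the zero scheme of a
section of the rank nine bundle $(\wedge^2\cU^\vee)^{\oplus3}$ on a smooth
variety of dimension $12$. So it is Cohen--Macaulay of pure dimension $3$, with
class $c_3(\wedge^2\cU^\vee)^3=\sigma_{2,1}^3$. Its degree is the product of
\begin{align*}
\sigma_{2,1}^2&=\sigma_{4,2}+\sigma_{4,1,1}+\sigma_{3,3}+2\sigma_{3,2,1}
+\sigma_{2,2,2},\\
\sigma_{2,1}\sigma_1^3&=3\sigma_{4,2}+2\sigma_{3,3}+3\sigma_{4,1,1}
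+6\sigma_{3,2,1}+2\sigma_{2,2,2},
\end{align*}
namely $3+2+3+12+2=22$.
\end{proof}

\subsection{Linear section theorem for $g=12$}

\begin{thm}\label{t12}
If $g=12$, then $X\simeq\Sigma_{12}(\nu)$ for a non-degenerate net $\nu$.
\end{thm}

\begin{proof}
By Corollary \ref{tensors}, there is a three-dimensional subspace
$S\subset\Lambda$, the associated net $\nu$ is non-degenerate, and Lemma
\ref{dim3} applies to it. By Proposition \ref{embed} and the definition of
$\Lambda$, we have $X\subset\Sigma_{12}(\nu)$. Both have degree $22$, so they
are equal by Remark \ref{degree}.
\end{proof}

\section{Genus 7}

\subsection{The spinor tenfold and canonical curves of genus 7}
\label{ss spinor}

We recall the description of $\Sigma_7$ in \cite[(0.1) and Section 1]{Muk95}.
Use coordinates $(u,A,y)$ on $\P^{15}$, where $u$ is a scalar, $A$ is an
alternating $5\times5$ matrix, and $y$ is a column vector of length five. Let
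$\Pf(A)$ be the column of signed $4\times4$ Pfaffians of $A$, so that
$A\Pf(A)=0$. The ideal of $\Sigma_7$ is generated by the ten entries of
\[
E:=uy-\Pf(A)\qquad\text{and}\qquad E':=Ay,
\]
which form a basis of $V:=I_2(\Sigma_7)$. The non-degenerate element
\[
q:=E_1E_1'+\dots+E_5E_5'\in\Sym^2V
\]
becomes zero when it is multiplied out as a quartic form. The spin group acts
linearly on the coordinates, preserves $q$, and is transitive on $\Sigma_7$.
The surjection $V\otimes\cO\to\cN^\vee_{\Sigma_7}(2)$ identifies $\Sigma_7$
with a connected component of the variety $\OGr(V,5,q)$ of five-dimensional
quotients of $V$ that kill $q$. The Pl\"ucker bundle restricts to
$\cO_{\Sigma_7}(2)$.

\begin{thm}[{\cite[Main Theorem]{Muk95}}]\label{curve}
A smooth projective curve $C$ of genus $7$ with no $g^1_4$ is isomorphic to a
transversal linear section $\Sigma_7\cap\P^6$.
\end{thm}

By adjunction, and because $\Sigma_7$ is arithmetically Cohen--Macaulay, the
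embedding $C\subset\P^6$ is the canonical one and restriction gives an
isomorphism $V\simeq I_2(C)$.

\subsection{Cubics singular along $C$}

For the role of the square of the ideal of a canonical curve in extension
problems in characteristic zero, see \cite{Wahl}. We need only the following
elementary statement.

\begin{lem}\label{cubic}
Let $C=\Sigma_7\cap\P^6$ be a transversal linear section. No nonzero form of
degree $\leq3$ on $\P^6$ is singular along $C$.
\end{lem}

\begin{proof}
For $x\in C$, let $\ell_x$ be the tangent line to $C$ at $x$. We first find the
quadrics in $V=I_2(C)$ that are singular along $\ell_x$. By homogeneity, assume
that $x=(1,0,0)$. The embedded tangent space of $\Sigma_7$ at $x$ is $\{y=0\}$.
So $y_1,\dots,y_5$ are linearly independent on $\P^6$ by transversality, and
$\ell_x$ is spanned by $x$ and a point $z=(0,A_0,0)$. Since
$\ell_x\not\subset C$, we have $\Pf(A_0)\neq0$. Hence $A_0$ has rank four, and
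its kernel is spanned by $\Pf(A_0)$.

For $a,c\in k^5$, the quadric $a^tE+c^tE'$ has differential $a^ty$ at $x$. If
$a=0$, it has differential $c^tA_0y$ at $z$. Therefore the quadrics in $I_2(C)$
singular along $\ell_x$ are the multiples of
\[
\Pf(A_0)^tE'=-q^\sharp(\mathrm{ev}_z).
\]
Here $\mathrm{ev}_z\in V^\vee$ is evaluation at $z$, and
$q^\sharp\colon V^\vee\to V$ is the polar isomorphism of $q$, given by
$\phi\mapsto\sum_i(\phi(E_i)E_i'+\phi(E_i')E_i)$.

Now let $x$ vary. The affine cones over the lines $\ell_x$ form a rank two
bundle $\cT\supset\cO_C(-1)$, with $\cT/\cO_C(-1)\simeq T_C(-1)\simeq\cO_C(-2)$.
A quadric containing $C$ vanishes doubly at $x$ on $\ell_x$, so it induces a
quadratic form on this quotient. We obtain a surjection
$V\otimes\cO_C\to\cO_C(4)$ whose fibre at $x$ is $\mathrm{ev}_z$. Dualising and
applying $q^\sharp$, we see that the quadrics singular along the tangent lines
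form a line subbundle
\[
\cO_C(-4)\subset V\otimes\cO_C .
\]

Let $F$ be a form of degree $\leq3$ singular along $C$. After multiplying by
linear forms, we may assume that $F$ is a cubic. Its directional derivatives
$\partial_vF$ lie in $I_2(C)$, so $x\mapsto\partial_xF$ defines a map
$\delta\colon\cO_C(-1)\to V\otimes\cO_C$. Fix $x\in C$, and choose coordinates
$t_0,\dots,t_6$ with $x=(1:0:\dots:0)$. Then
\[
F=t_0F_2(t_1,\dots,t_6)+F_3(t_1,\dots,t_6),\qquad\partial_xF=F_2 .
\]
For $i\geq1$, the derivative $\partial_iF=t_0\partial_iF_2+\partial_iF_3$
vanishes on $C$, so its linear term $\partial_iF_2$ at $x$ vanishes on
$\ell_x$. Also $F_2(x)=0$, and $F_2$ belongs to $I_2(C)$. The computation of
differentials above thus shows that $F_2$ is a multiple of
$q^\sharp(\mathrm{ev}_z)$. Hence $\delta$ factors through $\cO_C(-4)$, and so
$\delta=0$.

Thus $F_2=0$ at every $x\in C$, which says that $F$ is invariant under
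translation by every vector in the affine cone over $C$. These vectors span
$k^7$, so $F=0$.
\end{proof}

\subsection{Linear section theorem for $g=7$}

\begin{thm}\label{t7}
If $g=7$, then $X\simeq\Sigma_7\cap\P^8$.
\end{thm}

\begin{proof}
Take general linear sections $C=X\cap\P^6\subset S=X\cap\P^7$ of
$X\subset\P^8$. They are smooth. Since $H^1(\cO_X)=H^1(\cO_S)=0$, each of $X$,
$S$ and $C$ is embedded by a complete linear system. The sequence
$0\to\cI_X(1)\to\cI_X(2)\to\cI_{S/\P^7}(2)\to0$ and its analogue for
$C\subset S$ then show that $I_2(X)\simeq I_2(C)$. A $g^1_4$ on $C$ would have
$h^0h^1\geq8$, which Theorem \ref{bundle}(2) excludes. By Theorem \ref{curve},
we may identify the canonical curve $C\subset\P^6$ with $\Sigma_7\cap\P^6$, and
\[
V=I_2(\Sigma_7)\simeq I_2(C)\simeq I_2(X).
\]

Multiplying out $q\in\Sym^2I_2(X)$ gives a quartic form $\Phi$ on $\P^8$. It is
singular along $X$ and vanishes on $\P^6$. Suppose that $\Phi\neq0$. Take the
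hyperplane $\P^7\supset\P^6$ to be general, so that $\Phi|_{\P^7}\neq0$, and
let $t$ be the equation of $\P^6$ in it. Write $\Phi|_{\P^7}=t^mF$ with
$m\geq1$ and $t\nmid F$. Then $F$ is singular along $S\setminus C$, hence along
$S$. So $F|_{\P^6}$ is a nonzero form of degree $\leq3$ singular along $C$,
contrary to Lemma \ref{cubic}. Therefore $\Phi=0$.

As $X$ is an intersection of quadrics, the map $V\otimes\cO_X\to\cN_X^\vee(2)$
is surjective. It kills $q$ because $\Phi=0$, so it defines a morphism
$\psi\colon X\to\OGr(V,5,q)$. The quotients $\cN_X^\vee(2)|_C$ and
$\cN^\vee_{\Sigma_7}(2)|_C$ of $V\otimes\cO_C$ both equal $\cN_C^\vee(2)$.
Hence $\psi|_C$ is the inclusion $C\subset\Sigma_7$, and in particular
$\psi(X)\subset\Sigma_7$. By adjunction,
$\psi^*\cO(2)\simeq\det(\cN_X^\vee(2))\simeq\cO_X(2)$, so
$\psi^*\cO(1)\simeq\cO_X(1)$.

Thus $\psi$ is given by a linear map $\Psi\colon k^9\to k^{16}$ which has no
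base point on $X$ and which induces the given inclusion $\P^6\subset\P^{15}$.
The subspace $\Psi^*I_2(\Sigma_7)\subset I_2(X)$ restricts onto $I_2(C)$, so it
is all of $I_2(X)$. A nonzero vector in $\Ker\Psi$ would then satisfy all the
equations of $X$, and would be a base point. Hence $\Psi$ embeds $\P^8$ in
$\P^{15}$, and the equations of $\Sigma_7$ restrict to those of $X$. This means
that $X=\Sigma_7\cap\P^8$.
\end{proof}

\section{Genus 6}

\begin{thm}\label{t6}
If $g=6$, then $X$ is a complete intersection of three hyperplanes and a
quadric in $\CGr(5,2)\subset\P^{10}$.
\end{thm}

\begin{proof}
By Theorem \ref{basic}, the embedding $X\subset\P^7$ has
$\dim I_2(X)=36-30=6$ and $\dim I_3(X)=120-77=43$. Define a bundle $\cQ$ of
rank two by
\[
0\to\cQ^\vee\to I_2(X)\otimes\cO_X\to\cN_X^\vee(2)\to0 ;
\]
its dual is the excess conormal bundle of \cite{DK}. Then $\cQ$ is globally
generated, and $\det\cQ\simeq\cO_X(1)$ by adjunction. We have $H^0(\cQ^\vee)=0$,
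because the singular locus of a quadric is a proper linear subspace and cannot
contain $X$. The kernel of $I_2(X)\otimes H^0(\cO_X(1))\to I_3(X)$ is contained
in $H^0(\cQ^\vee(1))\simeq H^0(\cQ)$, so $h^0(\cQ)\geq48-43=5$.

We are thus in the setting of Notation \ref{nota}, with $r=2$ and $s\geq3$.
Lemma \ref{avoid}(3) gives $2s+1\leq b\leq8$, so $s=3$ and $b\in\{7,8\}$. The
scheme $Y$ is cut out of the sixfold $G=\Gr(5,2)$ by $10-b$ hyperplanes, so its
components have dimension $\geq b-4$. By \eqref{tangent} and Lemma
\ref{avoid}(3), its tangent spaces have dimension $\leq b-4$. Hence $Y$ is a
smooth complete intersection in $G$. It is connected because $G$ is
arithmetically Cohen--Macaulay, and so it is irreducible.

Extend $\lambda$ to a surjection $\wedge^2V\oplus k\to H^0(\cO_X(1))$, taking
it to be zero on $k$ if $b=8$. This embeds $\P^7$ in $\P^{10}$, and $X$ lies in
$M:=\CGr(5,2)\cap\P^7$. The scheme $M$ is $Y$ if $b=8$, and the cone over $Y$
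if $b=7$. In either case it is irreducible of dimension four. Since $X$ is an
intersection of quadrics, some quadric $Q\supset X$ satisfies
$\dim(M\cap Q)=3$. Then $M\cap Q$ is a complete intersection of degree $10$ in
the Cohen--Macaulay variety $\CGr(5,2)$. By Remark \ref{degree}, it equals $X$.
\end{proof}

\end{document}
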